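# Critical lengths for ferromagnetic ordering in box-shape crystals of Mn₁₂ Ac

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length $L$ at which a box-shape crystal of the molecular magnet Mn₁₂ Ac acquires a net magnetic moment is found analytically in the limit of large width $W$, both measured in lattice spacings. In the site-resolved mean-field approximation, the mode that orders first becomes ferromagnetic discontinuously at $L\simeq2.37\,W^2\sqrt{\ln W}$. Without this approximation, the net magnetization is proved to vanish at every temperature if $L\ll W^{3/2}\sqrt{\ln W}$. This scale is optimal. The ground-state magnetization is calculated on it and jumps from 0.32 to 0.67 at $L\simeq4.77\,W^{3/2}\sqrt{\ln W}$, where the middle of the crystal becomes a single domain.

---

The molecular magnet Mn₁₂ Ac [1], best known for resonant spin tunneling [2], is also a good realization of an Ising system coupled by the dipole-dipole interaction. At low temperatures each spin $S=10$ points up or down along the $c$ axis of a body-centered tetragonal lattice with $a=17.319$ Å and $c=12.388$ Å. Neutron diffraction [3] and susceptibility measurements [4] point to ferromagnetism below 1 K. Theoretically, the molecules form strongly coupled columns along $c$, and neighboring columns prefer to be parallel [5,6].

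Whether a real crystal becomes magnetized as a whole depends on its shape. Garanin [7] solved the site-resolved mean-field approximation (MFA) numerically for boxes up to ten lattice spacings wide. He found no ferromagnetic ordering up to the aspect ratio 12 and left open how long a box has to be. His later Monte Carlo study [8], with up to $10^6$ molecules, found ordering into domains with diagonal walls and estimated their width as $\sqrt L$. A soft mode with this period is known for plates [9]. Griffiths' theorem [10], that the zero-field free energy per spin is independent of shape, does not decide the question, because the competing energies are smaller than the volume.

The aim of this work is to answer the question for wide crystals. The answer involves two lengths,

$$L_0=W^{3/2}\sqrt{\ln W},\qquad L_1=W^2\sqrt{\ln W}.\tag{1}$$

The results are Eq. (15) for the ordering mode in the MFA, Eq. (20) for the exact thermal equilibrium, and Eq. (28) for the exact ground state. The last of these is closest to the work of Knüpfer and Muratov [11] and Knüpfer and Stantejsky [12], who reduced the energy of a needle domain in a continuum ferromagnet to a one-dimensional functional. Here such a functional is derived for a whole crystal from the lattice dipole sum, in which no wall energy is given in advance. No simulations are used, and the numerical constants follow from the formulas displayed.

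The model is that of Refs. [7,8],

$$H=-\frac12\sum_{i\ne j}\phi_{ij}\sigma_i\sigma_j,\qquad \phi_{ij}=\eta\,\partial_z^2\frac1r\Big|_{\mathbf r=\mathbf r_{ij}},\qquad\sigma_i=\pm1,\tag{2}$$

with $\eta=c/a=0.7153$. Lengths are in units of $a$, and energies and temperatures are in units of the dipolar energy, 0.0671 K. The crystal contains the $N$ sites with $|x|,|y|\le W/2$ and $|z|\le L/2$, where $W$ and $L/\eta$ are even integers and $L\ge W$. Its net magnetization is $m=N^{-1}\sum_i\sigma_i$. All limits refer to $W\to\infty$. The sign $\lesssim$ and the constants $C,c_0>0$ do not depend on $W$, $L$ or $T$.

The columns form a square lattice of spacing $1/\sqrt2$, and $N_\Omega\simeq2W^2$ of them lie in the cross-section $\Omega$. Let $G=2\pi/\eta$. Poisson summation along $z$ gives the coupling of columns at distance $\rho$ for a wave number $|q|\le G/2$:

$$\phi_\rho(q)=-2\sum_{n\in\mathbb Z}\epsilon_\rho^{\,n}(q+nG)^2K_0(|q+nG|\rho),\qquad \phi_0(q)=\frac4{\eta^2}\sum_{n\ge1}\frac{\cos n\eta q}{n^3}.\tag{3}$$

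Here $\epsilon_\rho=1$ within a sublattice and $-1$ between sublattices. The couplings $J_\rho=\phi_\rho(0)$ have the sign $-\epsilon_\rho$ and decay exponentially [5,8]. For $\rho^2=\frac12,1,2,\frac52$ they are $J_1=0.3039$, $J_2=-0.01973$, $-4.4\times10^{-4}$ and $9.6\times10^{-5}$. Three sums over $\boldsymbol\rho\ne0$ will be needed:

$$D=\phi_0(0)+\sum J_\rho=10.53,\quad A=\tfrac14\sum J_\rho\rho^2=0.1318,\quad\tau=\tfrac12\sum J_\rho|\rho_x+\rho_y|=0.2642.\tag{4}$$

The first is the dipolar field in an infinite rod [6].

The basis of the analysis is an exact splitting of the matrix $Q=D-\phi$ into three nonnegative parts. For a real vector $u_i$ on the crystal, let $u_\rho(q)$ be its Fourier sum along a column. Let $u_\rho(z)$ be the step function equal to $u_i$ for $|z-z_i|<\eta/2$ and zero outside the crystal. With $\int_q=\eta\int_{-G/2}^{G/2}dq/2\pi$, write

$$(u,Qu)=E_w+E_m+E_z,\tag{5}$$

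$$E_w=\int\frac{dz}\eta\,w[u(z)],\qquad E_m=\int_q2q^2u^\dagger M(q)u,\qquad E_z=\int_qu^\dagger B(q)u.$$

The wall form is $w[f]=\frac12\sum J_{\rho-\rho'}(f_\rho-f_{\rho'})^2$, summed over the whole plane. The magnetostatic matrix $M$ has off-diagonal elements $K_0(|q||\boldsymbol\rho-\boldsymbol\rho'|)$ and diagonal elements $K_0(|q|r_0)/I_0(|q|r_0)$, where $r_0=1/\sqrt8$. The matrix $B$ is the remainder.

For the positivity of $w$, use integer coordinates $\mathbf l=(x+y,x-y)$ and the inequality $1-\cos\mathbf l\cdot\mathbf k\le l^2(2-\cos k_1-\cos k_2)$. The Fourier transform of $w$ is then at least $2-\cos k_1-\cos k_2$ times $2J_1-\sum_{J<0}|J|l^2=0.44$. For a small physical wave vector it equals $Ak^2+O(k^4)$.

For $M$, follow Onsager [13] and spread each $u_\rho$ over a circle of radius $r_0$. The circles do not overlap, and the addition theorem gives

$$I_0^2(|q|r_0)\,u^\dagger Mu=\iint K_0(|q||\mathbf r-\mathbf r'|)\,du^*du\ge0,\tag{6}$$

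since $K_0/2\pi$ is the Green function of $q^2-\nabla^2$.

The remainder obeys

$$0.04\,q^2\le B(q)\le Cq^2.\tag{7}$$

To see this, first integrate $\sum_n\cos(n\theta)/n=-\ln[2\sin(\theta/2)]\ge-\ln\theta$ twice. For $q>0$ the diagonal element of $B$ is then $O(q^2)$ and at least

$$2q^2\left[\tfrac32-\ln\eta q-K_0(qr_0)/I_0(qr_0)\right].$$

The bracket decreases with $q$, because $(K_0/I_0)'=-1/(xI_0^2)$. At $q=G/2$ it is $0.2378$, so the diagonal exceeds $0.47q^2$.

The off-diagonal elements are $2\sum_{n\ge1}\epsilon_\rho^n\Delta_n$, minus $J_\rho[1-\cos(\eta q/2)]$ if $\epsilon_\rho=-1$. Here $\Delta_n$ is the second difference of $p^2K_0(p\rho)$ at $p=nG$ with step $q$. The second derivative of this function is $F(x)=(x^2+2)K_0-3xK_1$ at $x=p\rho\ge3$. The asymptotic series of $K_0$ and $K_1$ have remainders with the sign of the first omitted term [14]. This gives

$$0\le F(x)\le\sqrt{\pi/2x}\;e^{-x}\left(x^2-\tfrac{25}8x+1\right)\le\tfrac12e^{-x/2}.$$

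With $y=G\rho/8$, the absolute off-diagonal row sum is therefore at most

$$q^2\sum_{\boldsymbol\rho\ne0}\frac{e^{-2y}\tanh y}{4y^2}+\frac{\eta^2q^2}8\sum_{J>0}J_\rho<(0.35+0.08)\,q^2.$$

The first four shells contribute $0.228$, $0.074$, $0.017$ and $0.019$ to the first sum, and all others less than $0.01$. Diagonal dominance proves Eq. (7).

Equation (5) shows what it costs to vary the cross-section average $\mu(z)=N_\Omega^{-1}\sum_\rho u_\rho(z)$. Apply the Cauchy–Schwarz inequality to Eq. (6) with the potential $\min[1,K_0(|q|r)/K_0(|q|W)]$, which equals 1 on all the circles. With $x=|q|W$,

$$I_0^2(|q|r_0)\,u^\dagger Mu\ge\frac{|\sum_\rho u_\rho|^2}{x^2/2+xK_1(x)/K_0(x)}.$$

The transform of a step function is $u_\rho(q)\,2\sin(\eta q/2)/q$. Its components with $|q|>G/2$ therefore have total squared norm $\lesssim E_z$. Together these facts give

$$\eta(E_m+E_z)\ge N_\Omega^2\int_{-\infty}^\infty\frac{dq}{2\pi}\,\Gamma(q)|\hat\mu(q)|^2,\tag{8}$$

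where $\Gamma\gtrsim\min(q^2,W^{-2})$ for all $q$, and $\Gamma\simeq2q^2\ln(1/|q|W)$ for $qW\to0$.

Take any length $\ell$ with $\Lambda=\ln(\ell/W)\to\infty$. Treating $|q|<\Lambda/\ell$ and $|q|>\Lambda/\ell$ separately gives $\Gamma\ge[2-o(1)]\Lambda\min(q^2,c_0\Lambda/\ell^2)$. Split $\mu=\mu_<+\mu_>$ at the wave number $\sqrt{c_0\Lambda}/\ell$. Then

$$\eta(E_m+E_z)\ge[2-o(1)]N_\Omega^2\Lambda\int dz\left[(\mu_<')^2+c_0\Lambda\ell^{-2}\mu_>^2\right].\tag{9}$$

Suppose this integral, written in the variable $z/\ell$, stays bounded, and that $L/\ell$ is bounded. Then $\mu_>\to0$ in $L^2$, and by Rellich's theorem a subsequence of $\mu$ converges in $L^2$. The limit vanishes at the ends of the crystal, and its $\int\mu'^2$ is at most the lower limit of the integral.

Consider now the MFA. The ordering temperature $T_C$ is the largest eigenvalue of $\phi$ [7], so $D-T_C$ is the smallest eigenvalue of $Q$. Let $u$ be a normalized eigenvector. Its uniform weight $p=(\sum_iu_i)^2/N$ is its contribution to the residue of the susceptibility at $T_C$. The ordering is ferromagnetic if $p$ stays positive as $W\to\infty$.

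Let $P$ project onto the uniform vector in $\Omega$, and let $\langle\cdot\rangle_u=\eta^{-1}\int dz\,(u(z),\cdot\,u(z))$. Then $p\le[1+o(1)]\langle P\rangle_u$. Since $K_0(x)=-\ln x+O(1)$ for bounded $x$, bounding row sums gives

$$M(q)=N_\Omega\max\left(0,\ln\frac1{|q|W}\right)P+O(W^2)\tag{10}$$

in operator norm.

Short crystals can be dealt with at once. Take a smooth trial vector of length $L$ and width $d=\min(W,\sqrt L)$ that is odd in $x$. Equation (10) with $W$ replaced by $d$ shows that its energy is $\lesssim d^{-2}+d^2/L^2$. On the other hand, $\mu$ is supported on a length $L+\eta$, so at least half of its squared norm lies at $|q|\ge1/L$. Equation (8) then gives

$$0\le D-T_C\lesssim\frac1L+\frac1{W^2},\qquad p\lesssim\frac{L+L^2/W^2}{W^2\ln(2+L/W)}.\tag{11}$$

Thus at any fixed aspect ratio $T_C$ tends to $0.707$ K, while $p=O(1/W)$. More generally, $p\to0$ whenever $L/L_1\to0$.

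Now let $L/L_1\to\kappa\in(0,\infty]$, and introduce an operator on the cross-section,

$$\mathbb S=w+gP,\qquad g=2\pi^2N_\Omega L^{-2}\ln(L/W),$$

with lowest eigenvalue $S_0$. Use Eq. (9) with $\ell=L$ and Wirtinger's inequality for the limit profile. This gives $E_m+E_z\ge[1-o(1)]g\langle P\rangle_u$, with asymptotic equality only if $\mu$ approaches a multiple of $\cos(\pi z/L)$. Conversely, multiply the lowest eigenvector of $\mathbb S$ by a smooth approximation to this cosine. By Eqs. (7) and (10) its energy is $S_0+o(g)$. Hence

$$D-T_C=S_0+o(g),\qquad\langle\mathbb S-S_0\rangle_u=o(g),\tag{12}$$

and Wirtinger's inequality is saturated up to $o(g)$.

Because the transform of $w$ is $\gtrsim k^2$ and $\simeq Ak^2$, the standard finite-difference limit applies to $\mathbb S$. The low eigenvalues and eigenspaces of $W^2\mathbb S/A$ converge to those of

$$f\mapsto-\nabla^2f+\gamma\int f,\qquad\gamma=\frac{4\pi^2}{A\kappa^2},\tag{13}$$

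on the unit square with $f=0$ on the boundary. Nonlocal eigenvalue problems of this kind, and the saturation of their lowest level, are studied in Ref. [15].

The modes $\sin j\pi x\,\sin k\pi y$ with $j$ or $k$ even have zero integral and do not feel $\gamma$. Their lowest level is $5\pi^2$. Among the remaining modes, the lowest level $\omega(\gamma)$ is the root in $[2\pi^2,10\pi^2)$ of

$$\frac1\gamma=\frac{64}{\pi^4}\sum_{j,k\ \rm odd}\frac1{j^2k^2[\omega-\pi^2(j^2+k^2)]},\tag{14}$$

and all the others are at least $10\pi^2$. The root increases with $\gamma$. At $\omega=5\pi^2$ the sum is $0.2820/\pi^2$, so the levels cross at $\gamma_c=53.27$.

For $\gamma\ne\gamma_c$, a gap of order $W^{-2}\gtrsim g$ separates the lowest eigenspace of $\mathbb S$ from the rest. By Eq. (12), $u(z)$ lies asymptotically in that eigenspace. If $\gamma>\gamma_c$, no ordering mode can then be even in both $x$ and $y$. Since $Q$ commutes with both reflections, $p$ is exactly zero. If $\gamma<\gamma_c$, the mode tends to $f_\gamma\cos(\pi z/L)$, where $f_\gamma$ is the normalized eigenfunction, and $(\int f_\gamma)^2=\omega'(\gamma)$. For large $W$, therefore,

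$$\boxed{\begin{aligned}&p=0,&&0<\kappa<\kappa_c,\\&p\to(8/\pi^2)\,\omega'(\gamma),&&\kappa>\kappa_c,\end{aligned}\qquad\kappa_c=\frac{2\pi}{\sqrt{A\gamma_c}}=2.37.}\tag{15}$$

In both cases $W^2(D-T_C)\to A\min[\omega(\gamma),5\pi^2]$. The weight jumps from 0 to $0.35$ at the threshold and rises to $512/\pi^6=0.53$ for $\kappa\to\infty$. Below the threshold the susceptibility has no pole at $T_C$, and a calculation restricted to mirror-even states would miss the transition.

The MFA overestimates the ordering temperature about twofold [8], so it is important to have a statement that does not rely on it. One follows from the mirror plane $x=0$. Reflection positivity [16] is usually applied to dipoles in a periodic box [17], but a single reflection suffices here and respects the free surfaces.

With $\mathbf k=(k_y,q)$, define

$$\psi_i(\mathbf k)=e^{-k|x_i|-ik_yy_i-iqz_i},\qquad(\psi,\psi')=\eta\int\frac{d^2k}{2\pi}\frac{q^2}k\,\psi^*\psi'.$$

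The plane-wave expansion of $1/r$ shows that $-\phi_{ij}=(\psi_i,\psi_j)$ whenever $x_i$ and $x_j$ have different signs, zero counting as a sign. Let $\Psi_+$, $\Psi_-$ and $\Psi_0$ be the sums of $\sigma_i\psi_i$ over $x>0$, $x<0$ and $x=0$, and put $\Psi=\Psi_++\Psi_-$. Then

$$H=U_++U_-+\tfrac12\|\Psi\|^2+H_0+(\Psi_0,\Psi).\tag{16}$$

Here $H_0$ is the energy of the middle plane, and $U_\pm$ is the energy of one half minus $\frac12\|\Psi_\pm\|^2$.

First omit the middle plane. Reflection combined with spin reversal maps $U_-$ to $U_+$ and $\Psi_-$ to $-\Psi_+$. For a Gaussian vector $\zeta$ with covariance $1/T$ and any real vector $h$ of this Hilbert space,

$$Z(h)\equiv\sum_\sigma e^{-(U_++U_-+\|\Psi-h\|^2/2)/T}=\mathbb E_\zeta\,e^{-i(\zeta,h)}\Big|\sum_{\sigma_+}e^{-U_+/T+i(\zeta,\Psi_+)}\Big|^2\le Z(0).$$

In the corresponding average this reads $\langle e^{(h,\Psi)/T}\rangle_0\le e^{\|h\|^2/2T}$.

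To restore the middle plane, split $\Psi_0=\Psi_0^<+\Psi_0^>$ at $k=1$. The squared structure factor of any lattice plane $x=\mathrm{const}$ has integral $\lesssim WL$ over a reciprocal cell. Thus $\|\Psi_0^<\|^2\lesssim WL$. Also $|(\Psi_0^>,\Psi)|\lesssim WL$, by the Cauchy–Schwarz inequality in each cell. Indeed, the maximum of $ke^{-k|x|}$ over the part $k>1$ of a cell is summable over cells and over planes $|x|\ge\frac12$.

For fixed spins in the middle plane, apply the previous inequality with $h-\Psi_0^<$ in place of $h$. The normalizing factor $\langle e^{-(\Psi_0,\Psi)/T}\rangle_0$ is at least 1 by Jensen's inequality and spin reversal. The full Gibbs average therefore satisfies

$$\left\langle e^{(h,\Psi)/T}\right\rangle\le\exp\left[(\|h\|^2+CWL)/T\right].\tag{17}$$

Use this for $\pm h$, apply Jensen's inequality, and optimize the scale of $h$. For $T\le WL$, which includes every fixed temperature, one gets $\langle|(h,\Psi)|\rangle\lesssim\|h\|\sqrt{WL}$. Now $(h,\Psi)=\sum_{x_i\ne0}\sigma_it(\mathbf r_i)$, where $t(\mathbf r_i)=(h,\psi_i)$. Hence

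$$\langle|m|\rangle\lesssim\frac{\|h\|}{W^{3/2}L^{1/2}}+\max_i|t(\mathbf r_i)-1|+\frac1W.\tag{18}$$

It remains to choose $h$. The vector $h_\ell=\eta^{-1}\ell^3e^{-k\ell}$ has $\|h_\ell\|^2=\ell^3/8\eta$. It gives $t=t_1(\mathbf r/\ell)$, where $t_1=(1-3z^2/R^2)/R^3$ and $R=|(|x|+1,y,z)|$. The combination $\sum_{j=1}^n(-1)^{j+1}\binom njh_{\ell/j}$ turns $t-1$ into an $n$th finite difference along a ray, which is $O[(L/\ell)^n]$. Take $\ell=LW^{2\varepsilon/3}$ and $n\ge3/(2\varepsilon)$. Then for each $\varepsilon>0$,

$$\langle|m|\rangle\le C_\varepsilon\,LW^{-3/2+\varepsilon}.\tag{19}$$

For $L\ge W^{5/4}$ a line source does better. Let $\vartheta(z/L)$ be a smooth, even, compactly supported function with zero integral that equals 1 on the crystal, and let $\hat\vartheta(q)$ be its transform in $z$. With $b=\sqrt{WL}$, choose $h=e^{-kb}\hat\vartheta/[2\eta q^2K_0(|q|b)]$. Integration over $k_y$ gives

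$$t=\int\frac{dq}{2\pi}\,\hat\vartheta\,e^{-iqz}\frac{K_0(|q|R)}{K_0(|q|b)},\qquad\|h\|^2=\int\frac{dq}{4\pi\eta}\frac{|\hat\vartheta|^2K_0(2|q|b)}{q^2K_0^2(|q|b)}\lesssim\frac{L^3}{\ln(L/b)},$$

where now $R^2=(b+|x|)^2+y^2$. Since $0\le R-b\le W$ and $xK_1/K_0\lesssim1+x$, one has $|t-1|\lesssim W/b\le W^{-1/8}$. Also $\ln(L/b)\ge\frac18\ln W$. Using Eq. (19) for $L<W^{5/4}$, one obtains for all $L\ge W$

$$\boxed{\langle|m|\rangle\lesssim L/L_0+W^{-1/8}.}\tag{20}$$

The bound is uniform in temperature down to $T=0$. No crystal with $L\ll L_0$ has a net magnetization in equilibrium.

The ground state shows that $L_0$ cannot be replaced by a longer scale. Let $Y(z)$ be the sum of $J$ over unordered pairs of columns in $\Omega$ that have opposite spins at height $z$. Since $\sigma_i^2=1$, the couplings to the exterior in $E_w$ add up to a constant. The ground state therefore minimizes

$$\mathcal E=4\int_{-L/2}^{L/2}Y\,dz+\eta(E_m+E_z)+O(W^2),\tag{21}$$

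where the last term comes from the end planes. The first task is to bound $Y$ in terms of $\mu$.

In the coordinates $\mathbf l$, the cross-section is $|l_1|+|l_2|\le W$. Call a nearest-neighbor bond broken if its spins differ, and let $n$ be the number of broken bonds. Then

$$n\ge W\sqrt{1-|\mu|},\qquad n\ge2W\sqrt{1-|\mu|}-o(W).\tag{22}$$

For the proof, note that the bonds split into $2W$ zigzag paths crossing $\Omega$ along $x$, and also into $2W$ along $y$. If $n<2W$, one path of each kind is unbroken. The two intersect, so both carry the same spin, say up.

Continue the pattern periodically by reflection in the faces. The up paths form a grid, so all down clusters are finite. A cluster bounded by $n'$ broken bonds has at most $n'^2/16$ sites, as one sees from its bounding rectangle. A period has $4n$ broken bonds and hence at most $n^2$ down sites. Each site of $\Omega$ occurs at least once per period, and all but $O(W)$ of them occur four times. This proves Eq. (22).

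The longer couplings have both signs, but their only effect is to replace $J_1$ by $\tau$:

$$Y\ge0.2\,n,\qquad Y\ge2\tau W\sqrt{1-|\mu|}-o(W).\tag{23}$$

To show this, join each pair whose bounding rectangle lies in $\Omega$ by its two L-shaped paths, each with weight $\frac12$. Of the other pairs, discard those with $J>0$, and join those with $J<0$ by any shortest path in $\Omega$. Let $\nu$ be the mean number of broken bonds on a pair's paths. Let $\delta=\nu-1$ for opposite spins and $\delta=\nu$ otherwise, so that $0\le\delta\le|l_1|+|l_2|$, where $\mathbf l$ is the separation. Then

$$Y\ge\sum J\nu-\sum J\delta=\sum_{b\ \rm broken}\tau_b-\sum J\delta.$$

The weight $\tau_b$ of a bond tends to $\tau$ with its distance from the faces. Everywhere it is at least $J_1-\frac12\sum_{J<0}|J||l_1|(|l_2|+1)>0.22$.

Call a plaquette with two perpendicular broken sides a turn. Call two successive broken bonds on one lattice line a doublet if they are at most $R/2$ apart, where $R=\lfloor\ln W\rfloor$. Each turn contributes at least $|J_2|$ to $-\sum J\delta$, through one of its diagonals.

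Pairs with $J>0$ and $|l_1|+|l_2|>R/2$ contribute $o(n)$. Any other pair with $J>0$ and $\delta>0$ has a turn or a doublet in its rectangle, because without turns all walls there are straight and parallel. The loss per turn or doublet is at most

$$\tfrac12\sum_{J>0,\ l>1}J\,(|l_1|+|l_2|)(|l_1|+1)(|l_2|+1)<0.01<|J_2|.$$

Turns thus pay for themselves. There are at most $n$ doublets, which gives the first bound in Eq. (23).

For the second bound one may now assume $n\lesssim W$. Discard the bonds within $R$ of the faces, each of which belongs to at most two doublets. If $n'$ broken bonds and $n''$ doublets remain, then $Y\ge\tau n'-0.01n''-o(W)$.

Let $\bar\sigma$ be the spin averaged over $R\times R$ squares, on an inner cross-section of width $W-O(R)$. A segment of $R$ bonds with opposite end spins contains at least one more broken bond than it has doublets. Each bond lies in $R$ segments and each doublet in at least $R/2$. Hence

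$$\tfrac12\sum_{\rm bonds}|\Delta\bar\sigma|\le n'-n''/2.$$

The left side is the number of broken bonds of $\operatorname{sign}(\bar\sigma-s)$, averaged over $-1<s<1$. These patterns differ from $\sigma$ on only $O(R^2n)=o(W^2)$ sites. Applying Eq. (22) to them completes the proof of Eq. (23).

Let $L/L_0\to\lambda\in(0,\infty)$ and $\xi=z/L_0$. Insert Eq. (23), and Eq. (9) with $\ell=L_0$ and $\Lambda\simeq\frac12\ln W$, into Eq. (21). Any sequence of states with $\mathcal E\lesssim WL_0$ has a subsequence for which $\mu$ converges and

$$\liminf\frac{\mathcal E}{8WL_0}\ge\mathcal F[\mu]\equiv\int_{-\lambda/2}^{\lambda/2}d\xi\left[\frac12\Big(\frac{d\mu}{d\xi}\Big)^2+\tau\sqrt{1-|\mu|}\right],\tag{24}$$

with $|\mu|\le1$ and $\mu(\pm\lambda/2)=0$.

This bound is attained. To estimate $E_m$ from above, regard each jump $e$ of $\sigma_\rho(z)$ as a magnetic charge spread over a cylindrical shell of radius $r_0$ and height $\eta$. Put $s=\sin(\eta q/2)/(\eta q/2)$. Then $\eta E_m$ is the integral of $2e^\dagger Me/s^2$ over the zone, with measure $dq/2\pi$. The Coulomb double integral $\mathcal C=\iint de\,de'/r$ is the integral of $2I_0^2s^2e^\dagger Me$ over all $q$. The weights differ by $O(q^2)$ and $q^2M$ is bounded in the zone, so

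$$\eta(E_m+E_z)\le\mathcal C+C\sum e^2.\tag{25}$$

Take a smooth even function $v(\xi)\in[0,1]$ that is nondecreasing in $|\xi|$ and equals 1 near the ends. Reverse the spins in the corner triangle $x+y>W(1-v)$. Then $\mu=1-v^2+O(1/W)$ and $Y=2\tau Wv+O(1)$, which gives the second term of $\mathcal F$.

The charges on the wall have one sign in each half of the crystal, so the interaction between the halves can be dropped. They lie on lines separated in height by $\gtrsim L_0/W$. The potential at one of them from charges within a height $W$ is thus $O(W^2/L_0)$. The charge in any height interval is $2W^2|\Delta\mu|+O(W)$. More distant charges therefore produce a potential of at most $4W^2|d\mu/dz|\ln(L_0/W)+O(W^2/L_0)$. Summing over the charges gives

$$\mathcal C_{\rm wall}\le[4+o(1)]\,WL_0\int(d\mu/d\xi)^2d\xi,$$

which is the first term of $\mathcal F$.

Two domains ending on a face would cost $W^3$. This is avoided by branching, a classical device analyzed in Ref. [18]. Let $\sigma^{(0)}$ be the pattern with $v=1$. For $j\ge1$ let $\sigma^{(j)}=\operatorname{sign}\sin(\pi x/d_j)$, where $d_j=W/2^j$, stopping when $d_j$ is of order $\sqrt W$. In the $j$th of successive layers near each end, switch a column from $\sigma^{(j)}$ to $\sigma^{(j+1)}$ at the height $\sqrt{d_j}\operatorname{dist}(x,d_j\mathbb Z)$ within the layer. The layers have total thickness $O(W^{3/2})=o(L_0)$ and wall energy $\lesssim\sum_jW^2\sqrt{d_j}\lesssim W^{5/2}$.

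Both patterns in layer $j$ are odd about the multiples of $d_j$, or under $\boldsymbol\rho\to-\boldsymbol\rho$ for $j=0$, while the switching height is even. The charges thus form neutral pairs of size $O(d_j)$. Rounding to the lattice leaves unpaired charges on $O(\sqrt W)$ lines of columns. Two such lines interact with energy $O(W\ln W)$, so these charges cost $O(W^2\ln W)$.

Within a distance $r\lesssim d_j$ of any point there are $\lesssim(1+r)(1+r/\sqrt{d_j})$ charges of the layer. They contribute $O(\sqrt{d_j})$ per pair. Distant pairs interact as $d_j^2/r^3$, and a cube of side $d_j$ holds $O(d_j^{3/2})$ of them. Summing over a prism $2^j$ cubes wide gives $O[(1+j)\sqrt{d_j}]$ per pair. Hence $\mathcal C_j\lesssim(1+j)W^2\sqrt{d_j}+W^2\ln W$. The same pairing on the end face, where the stripes have width $O(\sqrt W)$, gives $O(W^{5/2})$.

Since $\sqrt{\mathcal C}$ obeys the triangle inequality, all the branching charges together cost $O(W^{5/2})=o(WL_0)$, and they do not change the leading term. The number of jumps is $O(W^2\ln W)$, so the last term of Eq. (25) and the rounding of heights are negligible too. Profiles of the kind used approximate the minimizers found next. Consequently the ground-state energy is $8WL_0[\min\mathcal F+o(1)]$, and the ground-state profiles converge to minimizers of $\mathcal F$.

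To minimize $\mathcal F$, put $v=\sqrt{1-|\mu|}$ and $v_0=\min v$. The integrand is at least $\tau v_0+|d\mu/d\xi|\sqrt{2\tau(v-v_0)}$, so

$$\mathcal F\ge\tau\lambda v_0+\tfrac8{15}\sqrt{2\tau}\,(1-v_0)^{3/2}(3+2v_0).\tag{26}$$

Equality requires one rise and one fall with $(d\mu/d\xi)^2=2\tau(v-v_0)$, possibly separated by a plateau. The rise and fall together have the length

$$\lambda(v_0)=\tfrac83(1+2v_0)\sqrt{(1-v_0)/2\tau}.\tag{27}$$

The derivative of the right side of Eq. (26) is $\tau[\lambda-\lambda(v_0)]$. Its minimum lies either at $v_0=0$, which needs $\lambda\ge\lambda(0)$, or at the root $v_0>\frac12$ of $\lambda(v_0)=\lambda$. In both cases the equality profile fits into the crystal.

In units of $\frac85\sqrt{2\tau}$ the two values are $1$ and $\sqrt{1-v_0}\,(1+v_0/2+v_0^2)$. The second increases with $\lambda$ and reaches 1 when $4v_0^3+5v_0=5$, that is, at $v_0=0.7117$. Averaging $1-v^2$ over the profile gives

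$$\boxed{|m|\to\begin{cases}1-\dfrac{3(5+6v_0+8v_0^2+16v_0^3)}{35(1+2v_0)},&\lambda<\lambda_c,\\[3mm]1-\dfrac8{7\lambda\sqrt{2\tau}}=1-\dfrac{1.57}\lambda,&\lambda>\lambda_c,\end{cases}\qquad\lambda_c=4.77.}\tag{28}$$

At $\lambda_c$ the magnetization jumps from $0.32$ to $0.67$. Below it, both spin directions occupy finite fractions of the cross-section all along the crystal. Above it, the middle is fully polarized, and reversed domains extend $1.83L_0$ from each end.

For still longer crystals, $L/L_0\to\infty$, one has to exclude reversals along the length. The same trial state gives $\mathcal E\le8WL_0[2\mathcal F_1+o(1)]$, where $\mathcal F_1=\frac45\sqrt{2\tau}$. By Eq. (9), $\mu_>\to0$ in $L^2(d\xi)$, and $\mu_<\to0$ uniformly outside the crystal. By Eqs. (22) and (23), the part of the crystal where $|\mu_<|\le0.9$ has bounded length in $\xi$, so Eq. (24) can be used on it. Each passage of $\mu_<$ between $0$ and $\pm0.9$ then costs at least

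$$\int_0^{0.9}\sqrt{2\tau}\,(1-\mu)^{1/4}d\mu-o(1)>0.9\,\mathcal F_1.$$

Reaching both $0.9$ and $-0.9$ takes four passages and is too expensive. Up to a global sign, therefore, $\mu_<>-0.9$ everywhere. It follows that $1-\mu\lesssim\sqrt{1-|\mu|}+\mu_>^2$, and integration gives $1-|m|\lesssim L_0/L\to0$.

In conclusion, no finite aspect ratio makes a macroscopic box of Mn₁₂ Ac order as a whole. The ground state becomes single-domain in its middle at $L/W\simeq4.77\sqrt{W\ln W}$. The mean-field ordering mode becomes ferromagnetic only at $L/W\simeq2.37\,W\sqrt{\ln W}$. For the width 0.4 mm of the experimental crystal discussed in Ref. [7], these leading-order formulas give lengths of about 3 m and 0.8 km. Their corrections are controlled only by $\ln W$, so they are not quantitative for very narrow crystals. The results concern the equilibrium of point dipoles without exchange or disorder. At $T>0$ and beyond the MFA, Eq. (20) shows that a length of order $L_0$ is necessary for a net moment; that it is also sufficient has been proved here only at $T=0$.

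---

[1] T. Lis, Acta Crystallogr. B **36**, 2042 (1980).

[2] J. R. Friedman, M. P. Sarachik, J. Tejada, and R. Ziolo, Phys. Rev. Lett. **76**, 3830 (1996).

[3] F. Luis *et al.*, Phys. Rev. Lett. **95**, 227202 (2005).

[4] B. Wen *et al.*, Phys. Rev. B **82**, 014406 (2010).

[5] J. F. Fernández and J. J. Alonso, Phys. Rev. B **62**, 53 (2000).

[6] D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **78**, 174425 (2008).

[7] D. A. Garanin, Phys. Rev. B **81**, 220408 (2010); arXiv:1003.4529.

[8] D. A. Garanin, arXiv:1611.04697.

[9] T. Garel and S. Doniach, Phys. Rev. B **26**, 325 (1982); P. N. Timonin, Zh. Eksp. Teor. Fiz. **110**, 914 (1996).

[10] R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

[11] H. Knüpfer and C. B. Muratov, J. Nonlinear Sci. **21**, 921 (2011); arXiv:1004.4292.

[12] H. Knüpfer and D. Stantejsky, arXiv:2201.02384.

[13] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

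[14] NIST Digital Library of Mathematical Functions, Sec. 10.40(ii).

[15] B. Brandolini, P. Freitas, C. Nitsch, and C. Trombetti, Adv. Math. **228**, 2352 (2011).

[16] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); A. Giuliani, arXiv:0803.3576.

[18] R. Choksi, R. V. Kohn, and F. Otto, Commun. Math. Phys. **201**, 61 (1999).
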